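\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}\newcommand{\bG}{\mathbb{G}}
\newcommand{\bF}{\mathbb{F}}\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\mm}{\mathbf{m}}\newcommand{\ttt}{\mathbf{t}}
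\newcommand{\Conf}{{\rm Conf}}\newcommand{\Isom}{{\rm Isom}}

\title[Counting failures of the Hasse norm principle]
{Norm one tori and Hasse norm principle:\\ Counting over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Let $G$ be any finite transitive permutation group and $k=\bF_q(t)$, where $q$ is large and prime to $|G|$. We determine the order of magnitude of the number of regular extensions of $k$ with group $G$, bounded discriminant and prescribed obstruction to the Hasse norm principle. It involves an explicit rational power of the logarithm. This gives a necessary and sufficient condition on $G$ for the principle to hold for almost all extensions. For Galois extensions ordered by the product of the ramified primes, the condition is the vanishing of the Bogomolov multiplier of $G$. The proof develops a sieve on Hurwitz spaces from the stable homology theorem of Landesman and Levy, and it counts extensions with arbitrary restrictions on the non-cyclic decomposition groups.
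\end{abstract}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{S1}

Let $k$ be a global field and $K/k$ be a separable extension of degree $n$. We write $L$ for its Galois closure, $G={\rm Gal}(L/k)\leq S_n$ and $H={\rm Gal}(L/K)$. Let $T=R^{(1)}_{K/k}(\bG_m)$ be the norm one torus, $J_{G/H}$ be its character module and $X$ be a smooth compactification of $T$. Put
\begin{align*}
\Sha_\omega&=\{\alpha\in H^2(G,J_{G/H})\mid \alpha|_{\langle g\rangle}=0\ {\rm for\ all}\ g\in G\}\simeq H^1(k,{\rm Pic}\,\overline{X}),\\
\Sha_L&=\{\alpha\in\Sha_\omega\mid \alpha|_{G_v}=0\ {\rm for\ all\ places}\ v\ {\rm of}\ k\},
\end{align*}
where $G_v$ is a decomposition group at $v$. The group $\Sha_L$ is dual to $\Sha(T)$, which is the obstruction to the Hasse norm principle for $K/k$ (see Section \ref{S2}).

Tate \cite{Tat67} described this obstruction for Galois extensions. Explicit conditions on the groups $G_v$ for its vanishing were found by Kunyavskii \cite{Kun84} for $n=4$, by Drakokhrust and Platonov \cite{DP87} for $n=6$, and by Hoshi, Kanai and Yamasaki \cite{HKY22}, \cite{HKY23} for $n\leq 15$. For instance, $\Sha_\omega\neq 0$ for $64$ of the $301$ transitive groups $12Tm$ of degree $12$. These criteria leave open how often the principle actually fails for a given $G$.

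For abelian extensions of number fields this question was studied by Frei, Loughran and Newton \cite{FLN18}, \cite{FLN22}, Rome \cite{Rom18}, and Koymans and Rome \cite{KR24a}, \cite{KR24b}. For non-abelian groups there are results of Macedo for $D_4$ and of Newton and Varma for $S_4$ and $S_5$ (see the survey in \cite[Section 1]{DNTW}). Over $\bF_q(t)$, Deopurkar, Newton, Thatte and Winter \cite{DNTW} recently treated $A_4$-quartic extensions with discriminant of degree $2m$. They bounded the proportion of failures by $O(m^{-1/3})$ after letting $q\to\infty$. We answer the question over $\bF_q(t)$ for all groups $G$ and fixed large $q$, with matching upper and lower bounds.

From now on $k=\bF_q(t)$, $G\neq 1$ and $\gcd(q,|G|)=1$. A {\it $G$-extension} is a Galois extension $L/k$ inside a fixed separable closure, together with an isomorphism ${\rm Gal}(L/k)\simeq G$. We always assume that $L$ is {\it regular}, i.e. that its field of constants is $\bF_q$. Let $\lambda:G\setminus\{1\}\to\bZ_{>0}$ be a function such that $\lambda(g)$ depends only on the conjugacy class of $\langle g\rangle$. The {\it height} of $L$ is
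\[
{\rm ht}(L)=\prod_{v\ {\rm ramified}}q^{\lambda(g_v)\deg v},
\]
where $g_v$ generates an inertia group at $v$. If $\lambda(g)$ is $n$ minus the number of cycles of $g$, this is the discriminant of $K=L^H$. If $\lambda=1$, it is the product of the ramified primes. Put $a=\min\lambda$, and call $g\neq 1$ {\it minimal} if $\lambda(g)=a$.

A {\it tame triple} is a triple $(d,g,h)\in\bZ_{>0}\times G\times G$ with $h^{-1}gh=g^{q^d}$, and $\langle g,h\rangle$ is then called a {\it tame subgroup}. Every $G_v$ is a tame subgroup. For a set $\cD$ of subgroups of $G$, we define
\[
\beta(\cD)=\frac{1}{\varphi\,|G|}\,\#\{{\rm tame\ triples}\ (d,g,h)\mid d\leq\varphi,\ g\ {\rm minimal},\ \langle g,h\rangle\in\cD\},
\]
where $\varphi=|(\bZ/|G|\bZ)^\times|$. If $\cD$ consists of all subgroups, then $\beta(\cD)$ is Malle's constant $b$, the number of orbits of the $q$-th power map on the minimal conjugacy classes.

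For $A\leq\Sha_\omega$, let $\cD_A$ be the set of subgroups of $G$ on which $A$ restricts to zero. We call $A$ {\it closed} if it contains every $\alpha\in\Sha_\omega$ which vanishes on all tame subgroups in $\cD_A$. The following is our main theorem. All estimates are for $B\to\infty$ with $q$, $G$ and $\lambda$ fixed.

\begin{theorem}\label{thmain1}
Let $G\leq S_n$ be a transitive group. There is a constant $q_0(G)$ such that the following hold for $k=\bF_q(t)$ when $q\geq q_0(G)$ is prime to $|G|$.\\
{\rm (i)} A subgroup $A\leq\Sha_\omega$ is equal to $\Sha_L$ for some $G$-extension $L/k$ if and only if it is closed. In this case
\[
\#\{L\mid {\rm ht}(L)\leq B,\ \Sha_L=A\}\asymp B^{1/a}(\log B)^{\beta(\cD_A)-1}.
\]
{\rm (ii)} If $\Sha_\omega\neq 0$, then the number of $G$-extensions $L/k$ of height at most $B$ such that $L^H/k$ fails the Hasse norm principle is
\[
\asymp B^{1/a}(\log B)^{\beta_{\rm fail}-1},\qquad
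\beta_{\rm fail}=\max_{0\neq\alpha\in\Sha_\omega}\beta(\cD_{\langle\alpha\rangle}).
\]
\end{theorem}

The case $A=\Sha_\omega$ of (i) counts the extensions for which $T$ has weak approximation. Theorem \ref{thmain1} is deduced from a form of Malle's conjecture with a condition at every place:

\begin{theorem}\label{thmain2}
Let $G\neq 1$ be a finite group and $q\geq q_0(G)$ be prime to $|G|$. Let $\cD$ be a set of subgroups of $G$ which is stable under conjugation and contains all cyclic subgroups. Then
\[
\#\{L\mid {\rm ht}(L)\leq B,\ G_v\in\cD\ {\rm for\ all}\ v\}\asymp B^{1/a}(\log B)^{\beta(\cD)-1}.
\]
The same estimate holds if we also require that every tame subgroup in $\cD$ occurs as a decomposition group.
\end{theorem}

When $\cD$ consists of all subgroups, this is the order of magnitude in Malle's conjecture, which over $\bF_q(t)$ is due to Landesman and Levy \cite{LL1}; Santens \cite{San} found the leading constant for balanced heights.

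Recall that the {\it Bogomolov multiplier} $B_0(G)$ consists of the classes in $H^2(G,\bQ/\bZ)$ which vanish on all abelian subgroups with two generators. It is known as an obstruction in Noether's problem \cite{Bog88}.

\begin{corollary}\label{cor1}
Let $G$ and $q$ be as in Theorem \ref{thmain1}.\\
{\rm (i)} Suppose that some non-zero $\alpha\in\Sha_\omega$ vanishes on $\langle g,h\rangle$ for all tame triples $(d,g,h)$ with $g$ minimal. Then the Hasse norm principle for $L^H/k$ fails for a positive proportion of the $G$-extensions $L$. Otherwise it holds for $100\%$ of them.\\
{\rm (ii)} Let $H=1$ and order by the product of the ramified primes. If $B_0(G)=0$, then the Hasse norm principle holds for $100\%$ of the $G$-extensions. If $B_0(G)\neq 0$, then it holds for none of them.
\end{corollary}

For abelian $G$ and the discriminant, the condition in (i) says that $G/G[p]$ is not cyclic, where $p$ is the least prime divisor of $|G|$. This agrees with the criterion of \cite{FLN18} over number fields. We may also let the group vary:

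\begin{corollary}\label{cor2}
Let $n\geq 2$, and let $q$ be prime to $n!$ and large in terms of $n$. Order by discriminant the separable extensions $K/k$ of degree $n$ with regular Galois closure. The Hasse norm principle fails for a positive proportion of them if $n$ has a divisor $d<n$ such that $\Sha_\omega\neq 0$ for some transitive group of degree $d$. Otherwise it holds for $100\%$ of them.
\end{corollary}

Thus failures have positive proportion in degrees $8$ and $12$, and density zero when $n$ is a product of two primes. In degree $12$, exactly four of the $64$ groups contribute a positive proportion: $12T188$, $12T255$, $12T261$ and $12T280$.

For a fixed $G$ with $\Sha_\omega\neq0$, the proportion of failures is $\asymp(\log B)^{-\Delta}$ with $\Delta=b-\beta_{\rm fail}$. Table $1$ gives some values (see Example \ref{extable}). In particular, for fixed large $q$ the true exponent for $A_4$-quartic extensions is $1/2$.

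\begin{center}
\vspace*{2mm}
Table $1$: the exponent $\Delta$\vspace*{2mm}\\
\begin{tabular}{lccc}
 & discriminant & \multicolumn{2}{c}{product of ramified primes}\\
$G$ & & $q\equiv 1\ ({\rm mod}\ 4)$ & $q\equiv 3\ ({\rm mod}\ 4)$\\\hline
$4T2\simeq V_4$ & $3/2$ & $3/2$ & $3/2$\\
$4T4\simeq A_4$ & $1/2$ & $1/2$ & $1/2$\\
$12T4\simeq A_4$ & $1/2$ & $1/2$ & $1/2$\\
$12T31\simeq (C_4)^2\rtimes C_3$ & $0$ & $2$ & $1$\\
$12T47\simeq (C_3)^2\rtimes Q_8$ & $0$ & $0$ & $3/2$\\\hline
\end{tabular}
\vspace*{2mm}
\end{center}

\begin{remark}
(1) We obtain orders of magnitude and not leading constants. The method needs $q$ to be large and gives no result over number fields.\\
(2) The topological input is Theorem \ref{thLL} of Landesman and Levy. The idea of encoding marked branch points in a larger rack is also theirs \cite{LL2}. Hurwitz spaces with labelled ramification points were applied to the Hasse norm principle in \cite{DNTW}, and Ellenberg and Shusterman \cite{ES} studied arithmetic functions of the branch divisor. We add three things: a comparison of point counts which allows conditions at branch primes of degree comparable to the total degree, a sieve which runs by induction on the quotients of $G$, and a construction of $\bF_q$-rational components with prescribed decomposition groups.
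\end{remark}

Section \ref{S2} recalls the facts on norm one tori which we use. Section \ref{S3} introduces marked Hurwitz schemes, and Section \ref{S4} compares their numbers of points for $G$ and for a quotient of $G$. The two bounds of Theorem \ref{thmain2} are proved in Sections \ref{S5} and \ref{S6}. Theorem \ref{thmain1} and the corollaries follow in Section \ref{S7}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Norm one tori and Hasse norm principle}\label{S2}

The character module of $T$ is $J_{G/H}=\bZ[G/H]/\bZ$. For a $G$-lattice $E$, let $\Sha^2_\omega(G,E)$ be the group of classes in $H^2(G,E)$ which vanish on all cyclic subgroups. It is isomorphic to $H^1(G,[E]^{fl})$, where $[E]^{fl}$ is the flabby class \cite[Proposition 9.5]{CTS87}. In particular, it does not change when $E$ is inflated to a larger group.

\begin{theorem}[{Ono \cite{Ono63}, Tate, Voskresenskii; see \cite[Section 6.3]{PR94}, \cite[Section 11]{Vos98}}]\label{thOT}
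Let $K/k$ be a finite separable extension of global fields. Then
\[
(N_{K/k}(\bA_K^\times)\cap k^\times)/N_{K/k}(K^\times)\simeq\Sha(T)\simeq\Sha_L^\vee,
\qquad A(T)\simeq(\Sha_\omega/\Sha_L)^\vee,
\]
where $A(T)$ is the defect of weak approximation and $\vee$ is the Pontryagin dual. If $H=1$, then $\Sha_\omega=H^2(G,J_G)\simeq H^2(G,\bQ/\bZ)$, compatibly with restriction to subgroups.
\end{theorem}

\begin{theorem}[{Voskresenskii and Kunyavskii, see \cite[Theorem 4, Corollary]{Vos88}}]\label{thVK}
We have $\Sha_\omega=0$ for $G=S_n$ in its natural action.
\end{theorem}

\begin{theorem}[{Bogomolov \cite[Lemma 4.9]{Bog88}}]\label{thBog}
If $G$ has an abelian normal subgroup with cyclic quotient, then $B_0(G)=0$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Marked Hurwitz schemes}\label{S3}

In Sections \ref{S3} and \ref{S4} and in Proposition \ref{propU}, the group $G$ may be trivial. A {\it prime} is a closed point $P$ of $\bA^1_{\bF_q}$, and $|P|=q^{\deg P}$. We fix a compatible system of primitive roots of unity $\zeta_e\in\overline{\bF}_q$.

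\begin{definition}
A {\it crossed set} is a finite $G$-set $R$ with a permutation $F$ commuting with $G$ and a map $\gamma:R\to G$ such that
\[
\gamma(gr)=g\gamma(r)g^{-1},\qquad \gamma(r)r=r,\qquad \gamma(Fr)^q=\gamma(r).
\]
Morphisms are maps compatible with $G$, $F$ and $\gamma$. A {\it class} is an orbit of $G$, and a {\it colour} is an orbit of $G\times\langle F\rangle$. A colour $O$ is {\it passive} if $\gamma(O)=\{1\}$ and {\it active} otherwise.
\end{definition}

\begin{example}
(1) $G\setminus\{1\}$ is a crossed set, with $G$ acting by conjugation, $\gamma$ the inclusion and $F$ the inverse of the $q$-th power map.\\
(2) Let $Y\to\bP^1$ be a $G$-cover over $\bF_q$. The set $Y_P$ of geometric points above a prime $P$ is a crossed set. Here $F$ is the Frobenius, and $\gamma(y)$ is the generator of the stabilizer $G_y$ which acts on the tangent space by $\zeta_{|G_y|}$.\\
(3) If $N\lhd G$, then $R/N$ is a crossed set for $G/N$ with the same classes and colours as $R$. We have $Y_P/N=(Y/N)_P$.
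\end{example}

A {\it triple of $R$} is $(d,r,h)\in\bZ_{>0}\times R\times G$ with $F^dr=hr$. Thus the triples of $G\setminus\{1\}$ are the tame triples with $g\neq 1$. Let $\tau(d,r,h)$ be the crossed set with $d$ classes $Gy,GFy,\ldots,GF^{d-1}y$, where $\gamma(y)=\gamma(r)$, $G_y=\langle\gamma(r)\rangle$ and $F^dy=hy$. It maps to $R$ by $y\mapsto r$. Every morphism $Y_P\to R$ is isomorphic to one of these, with $d=\deg P$, and then $\langle\gamma(r),h\rangle$ is a decomposition group at $P$.

\begin{definition}
Let $\mm=(m_O)$ be non-negative integers indexed by the colours of $R$, and put $M=|\mm|=\sum m_O$. The {\it Hurwitz scheme} $\cH(R,\mm)$ over $\overline{\bF}_q$ parametrizes the following data:\\
(a) a connected $G$-cover $Y\to\bP^1$, with a point $y_\infty$ above the tangential base point $1/t$ at infinity;\\
(b) a set $D\subset\bA^1$ of $M$ points containing all finite branch points;\\
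(c) a map $Y_D\to R$ compatible with $G$ and $\gamma$, such that $m_O$ points of $D$ go to the colour $O$, equally many to each class of $O$.
\end{definition}

By the theory of the tame fundamental group \cite[Expos\'e XIII]{SGA1}, $\cH(R,\mm)$ and the universal sets $Y_D$ are finite \'etale over the configuration space $\Conf_M$ of $\bA^1$, and they lift to characteristic zero (see also \cite[Section 7]{EVW16}, \cite[Section 2]{LL1}). Over $\bC$, the fibre consists of the tuples $(r_1,\ldots,r_M)\in R^M$ with the prescribed number of entries in each class such that the $\gamma(r_i)$ generate $G$. The braid group acts by the moves $(r,r')\mapsto(\gamma(r)r',r)$. These covers have the same $\ell$-adic cohomology over $\overline{\bF}_q$ and over $\bC$ (see \cite[Proposition 7.7]{EVW16}).

For $\sigma\in G$, we descend $\cH(R,\mm)$ to $\bF_q$ by letting the Frobenius act on all the data and then moving $y_\infty$ by $\sigma$. As $\sigma$ varies, the $\bF_q$-points $x$ correspond bijectively to the $G$-extensions of $k$ equipped with a finite set of primes, containing the ramified ones, and a morphism $Y_P\to R$ for each of them, subject to the degrees $\mm$. We call these the {\it primes of $x$}, and we call the morphisms {\it markings}. We fix $\sigma$ and omit it from the notation. For $N\lhd G$, dividing all the data by $N$ gives a finite \'etale $\bF_q$-morphism $\cH(R,\mm)\to\cH(R/N,\mm)$.

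\begin{definition}
A {\it weight} on $R$ is a function $f\geq 0$ on the triples of $R$ which depends only on the isomorphism class of $\tau(d,r,h)\to R$. It has a value $f(x,P)$ at each prime $P$ of $x$. Its {\it masses} are
\[
\mu_O(d)=\frac{1}{|G|}\sum_{r\in O}\ \sum_{h:\,F^dr=hr}f(d,r,h).
\]
For $N\lhd G$, we define a weight $\bar f$ on $R/N$. Its value at a triple is $|N|^{-1}$ times the sum of $f$ over the triples of $R$ above it.
\end{definition}

There are exactly $|N|$ triples above each triple of $R/N$. So $\bar f$ is an average of values of $f$, and it has the same masses as $f$. If $\deg P=d$, there are $d|G|$ pairs $(y,h)\in Y_P\times G$ with $F^dy=hy$. Hence
\begin{equation}\label{eqmass}
f(x,P)=\sum_{r,h}\frac{f(d,r,h)}{d|G|}\,\#\Isom_R(\tau(d,r,h),Y_P).
\end{equation}
Applying this to $\bar f$ and a point $x'\in\cH(R/N,\mm)(\bF_q)$ with cover $Y'$, we get
\begin{equation}\label{eqmass2}
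\bar f(x',P)=\sum_{r,h}\frac{f(d,r,h)}{d|G|}\,\#\Isom_{R/N}(\tau(d,r,h)/N,Y'_P).
\end{equation}

Let $\ttt=((d_i,r_i,h_i))_i$ be a finite list of triples of $R$, and put $\tau_i=\tau(d_i,r_i,h_i)$. We write $\cH(R,\mm;\ttt)$ for the Hurwitz scheme of $R\sqcup\coprod_i\tau_i$ with degree $d_i$ on $\tau_i$ and degree $m_O-\sum_{r_i\in O}d_i$ on $O$. The points of $D$ which go to $R$ are called {\it free}. The maps $\tau_i\to R$ induce a finite \'etale morphism $\cH(R,\mm;\ttt)\to\cH(R,\mm)$. An $\bF_q$-point above $x$ is a choice of distinct primes $P_i$ of $x$ and of isomorphisms $\tau_i\simeq Y_{P_i}$ over $R$.

For a geometric component $Z$ of $\cH(R,\mm)$, let $\bar Z$ be its image in $\cH(R/N,\mm)$. Let $Z_\ttt$ and $\bar Z_\ttt$ be their inverse images in $\cH(R,\mm;\ttt)$ and $\cH(R/N,\mm;\ttt/N)$.

\begin{lemma}\label{lembraid}
{\rm (i)} The number of geometric components of $\cH(R,\mm)$ is bounded in terms of $|G|$ and $|R|$.\\
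{\rm (ii)} If more than $|G|^2$ points go to a class, then the monodromy of each geometric component on these points is the full symmetric group.\\
{\rm (iii)} Suppose that every class in the colours of the $r_i$ has more than $|G|^2$ free points. Then $Z_\ttt$ and $\bar Z_\ttt$ are geometrically connected.
\end{lemma}

\begin{proof}
We use the argument of Conway and Parker (see \cite[Appendix]{FV91}). Call a string of consecutive entries {\it neutral} if the product of their images under $\gamma$ is $1$. A neutral string can pass an entry $r$ in two ways. One changes nothing, and the other translates the string by $\gamma(r)^{\pm1}$ and keeps $r$. So if the other entries generate $G$, a neutral string can be moved anywhere and translated by any element of $G$ without changing them.

Among more than $|G|^2$ entries in a class, $|G|+1$ are equal. We can braid $|G|$ of these together into a neutral string $(r,\ldots,r)$, which we call a {\it block}. The other entries still generate $G$.

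(i) Remove blocks as long as possible, and translate each of them to a fixed representative of its class. The remaining tuple has length at most $|R||G|^2$, and together with $\mm$ it determines the component.

(ii) Let $r$ be an entry of the class outside a block. Translate the block to $(r,\ldots,r)$, move it next to this entry, interchange the two equal neighbours, and undo the first two steps. This braid fixes the tuple and transposes two points. Together with the permutations of the block, these transpositions generate the symmetric group.

(iii) A point of $Z_\ttt$ above a tuple is a choice of distinct positions, one for each class of each $\tau_i$, and of lifts of the entries in these positions. The transpositions in (ii) move these positions to any prescribed ones outside the blocks. Let $\tilde r$ be a lifted entry above $r$. As in (ii), we can form a neutral string $(\tilde r,r,\ldots,r)$ of length $|G|$ in which the other entries are free. Translate it by any $g\in G_r$ and undo the preparation. This replaces $\tilde r$ by $g\tilde r$ and changes nothing else. Since $G_r$ is transitive on the lifts of $r$ in the class of $\tilde r$, the scheme $Z_\ttt$ is connected. Every lift of $Nr$ to $\tau_i/N$ comes from a lift of $r$ to $\tau_i$. Hence $Z_\ttt\to\bar Z_\ttt$ is surjective.
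\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Landesman and Levy's theorem and point counts}\label{S4}

For a finite rack $c$, let ${\rm CHur}^c$ be the Hurwitz space of the tuples which generate $c$. For a connected component $c_1\subset c$, let $c/c_1$ be the quotient of $c$ by the action of $c_1$.

\begin{theorem}[{Landesman and Levy \cite[Theorem 1.4.6]{LL2}}]\label{thLL}
There are constants $I_0,J_0>0$, depending only on $|c_1|$ and on the maximal order of an element of $c_1$ acting on $c$, with the following property. Let $W$ be a component of ${\rm CHur}^c$ with more than $I_0i+J_0$ entries in $c_1$, and let $W'$ be its image in ${\rm CHur}^{c/c_1}$. Then $H_i(W,\bQ)\to H_i(W',\bQ)$ is an isomorphism.
\end{theorem}

A crossed set $R$ is a rack under $r\triangleright r'=\gamma(r)r'$. Discard the colours of degree zero. If $\cH(R,\mm)$ is not empty, then it is a union of components of ${\rm CHur}^R$, and the connected components of the rack are the classes. For a class $c_1$ we have $R/c_1=R/\langle\gamma(c_1)\rangle$. Since $|c_1|\leq|G|$, the constants $I_0$ and $J_0$ depend only on $|G|$, however large $R$ is. This uniformity is essential below.

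\begin{proposition}\label{propcomp}
Let $N$ be generated by the sets $\gamma(O)$, where $O$ runs over some colours of $R$. Let $\ttt$ be a list such that each class of these colours has at least $m_0$ free points. Let $Z$ be a geometric component of $\cH(R,\mm)$ defined over $\bF_q$, and assume that $\bar Z_\ttt$ is geometrically connected. If $\nu$ geometric components of $Z_\ttt$ are defined over $\bF_q$, then
\[
\bigl|\#Z_\ttt(\bF_q)-\nu\,\#\bar Z_\ttt(\bF_q)\bigr|\leq(1+\nu)\,C^M\,q^{M-(m_0-J_0)/(2I_0)}\prod_i\binom{M}{d_i},
\]
where $C$ depends only on $|G|$ and $|R|$.
\end{proposition}

\begin{proof}
Put $i_0=(m_0-J_0)/I_0$. Apply Theorem \ref{thLL} to $R\sqcup\coprod\tau_i$, successively for one class from each of the given colours. By Poincar\'e duality, the map from any geometric component of $Z_\ttt$ to $\bar Z_\ttt$ induces an isomorphism on $H_c^{2M-i}$ for $i<i_0$. It commutes with the Frobenius if the component is defined over $\bF_q$, and the other components contribute no trace. So it is enough to bound the terms with $i\geq i_0$ in the trace formulas for $Z_\ttt$ and $\bar Z_\ttt$. We treat $Z_\ttt$; the same proof applies to $\bar Z_\ttt$. The degree of $Z_\ttt\to\Conf_M$ can grow faster than exponentially in $M$. We therefore express its trace function through local systems of small rank.

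Let $\Pi$ be the arithmetic monodromy group over $\Conf_M$ of the covers $Z_\ttt$ and $Y_D$ and of the constant cover $R$. Let $\Pi_1\subset\Pi$ be the coset of elements above the Frobenius. For a representation $V$ of $\Pi$ over $\overline{\bQ}_\ell\simeq\bC$, let $\mathcal V$ be the local system with trace function $\chi_V$, and put
\[
U(V)=\sum_{i\geq i_0}(-1)^i\,{\rm tr}\bigl({\rm Frob}\mid H_c^{2M-i}(\Conf_{M,\overline{\bF}_q},\mathcal V)\bigr).
\]
Computing on the Galois cover, we see that $U(V)$ is a linear function of $\chi_V|_{\Pi_1}$. The space $\Conf_M(\bC)$ is homotopy equivalent to a complex with at most $2^M$ cells. Hence $|U(V)|\leq 2^Mq^{M-i_0/2}\dim V$ by Deligne's theorem \cite{Del80}.

For a function $u$ on $\Pi_1$, let $\|u\|$ be the infimum of $\sum|c_j|\dim V_j$ over the expressions $u=\sum c_j\chi_{V_j}|_{\Pi_1}$. We use the same notation for subgroups of $\Pi$. This norm is submultiplicative, and induction multiplies it by at most the index. We must show that the permutation character of $Z_\ttt$ has norm at most $C^M\prod\binom{M}{d_i}$.

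In a geometric fibre there are at most $|R|^M\prod\binom{M}{d_i}$ choices of a point of $Z$ and disjoint subsets $\Omega_i\subset D$ with $|\Omega_i|=d_i$. On $\Pi_1$, the permutation character is the sum over their orbits of the functions induced from $\prod_iu_i$ on the stabilizers $\Pi'$. Here $u_i(\pi)$ is the number of isomorphisms $\tau_i\simeq Y_{\Omega_i}$ over $R$, with $\pi$ acting as $F$ on $Y_{\Omega_i}$. So it remains to show that $\|u_i\|\leq C^{d_i}$. We drop the index $i$.

We have $u(\pi)=0$ unless $\pi$ is a $d$-cycle on $\Omega$, so we may assume that $\Pi'$ is transitive on $\Omega$. Fix $\xi\in\Omega$, and let $Q$ be the image of the stabilizer $\Pi'_\xi$ in ${\rm Sym}(Y_\xi)\times{\rm Sym}(R)$. Its order is bounded. If $\pi$ is a $d$-cycle, the isomorphism class of $Y_\Omega\to R$ is determined by the conjugacy class of $\pi^d$ in $Q$. Thus $u(\pi)=\psi(\pi^d)$ for a class function $\psi$ on $Q$ with $|\psi|\leq d|G|$.

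Expand $\psi$ in the irreducible characters $\chi$ of $Q$. On $d$-cycles, $\chi(\pi^d)$ is the character of the tensor induction of $\chi$ to $\Pi'$, which has dimension $\chi(1)^d$. Finally, differentiating $\det(1-z\pi\mid\bC^\Omega)$ at $z=1$ shows that the indicator function of the $d$-cycles is
\[
\frac1d\sum_{j=1}^d(-1)^{j-1}j\,{\rm tr}\bigl(\pi\mid{\textstyle\bigwedge^j}\,\bC^\Omega\bigr)
\]
(cf. the treatment of the von Mangoldt function in \cite{Saw21}). It has norm at most $2^d$. Hence $\|u\|\leq C^d$.
\end{proof}

For $z>0$ and $j\geq 1$, put $I_j(z)=(2^{-j}z,2^{1-j}z]$. Let $\kappa\geq 2$ and $z\leq M/\kappa^2$. We call a list {\it $(z,\kappa)$-sparse} if all its degrees are at most $z$, and at most $3\kappa j$ of them lie in $I_j(z)$ for each $j$. For such a list,
\[
\sum_id_i\leq 12\kappa z,\qquad
\log\prod_i\binom{M}{d_i}\leq\sum_id_i\log\frac{eM}{d_i}\ll\kappa z\log\frac{eM}{z}\ll M
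\]
with absolute constants. Suppose in Proposition \ref{propcomp} that $m_0\geq cM$ with $c>0$, and that $\ttt$ is a union of at most $|R|$ sparse lists. Then for $q$ large in terms of $c$, $|G|$ and $|R|$ only,
\begin{equation}\label{eqcomp}
\#Z_\ttt(\bF_q)=\nu\,\#\bar Z_\ttt(\bF_q)+O\bigl((1+\nu)\,q^M3^{-M}\bigr).
\end{equation}
For fixed $\kappa$ these lists have $O((\log M)^2)$ members, so there are only $e^{o(M)}$ of them.

We also need two standard inequalities.

\begin{lemma}\label{lemsieve}
{\rm (i) (Bonferroni)} Let $f_1,\ldots,f_\omega\in[0,1]$ and let $l\geq0$ be even. Put $\Lambda=\sum_{i\leq l}(-1)^ie_i(1-f_1,\ldots,1-f_\omega)$, where $e_i$ is the elementary symmetric function. Then
\[
0\leq\Lambda-\prod_if_i\leq\binom{\omega}{l+1}\leq 2^{-l}3^\omega.
\]
We call $\Lambda$ the Bonferroni sum of order $l$.\\
{\rm (ii) (cf. \cite[Theorem 01]{HT88})} Let $\theta$ be a function on the primes with values in $[0,w]$. For $m\geq 1$, the sum $\Theta(m)$ of $\prod_{P\in D}\theta(P)$ over the sets $D$ of primes of total degree $m$ satisfies
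\[
\Theta(m)\leq\frac{wq^m}{m}\prod_{\deg P\leq m}\Bigl(1+\frac{\theta(P)}{|P|}\Bigr).
\]
\end{lemma}

Indeed, (ii) follows from $m\Theta(m)\leq\sum_P\deg P\cdot\theta(P)\Theta(m-\deg P)\leq w\sum_{d\leq m}q^d\Theta(m-d)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thmain2}: the upper bound}\label{S5}

For a weight $f$ on $R$, put
\[
S(R,\mm,f)=\sum_{x\in\cH(R,\mm)(\bF_q)}\ \prod_Pf(x,P),\qquad
E_O(m)=\exp\Bigl(\sum_{d\leq m}\frac{\mu_O(d)}{d}\Bigr),
\]
where $P$ runs over the primes of $x$.

\begin{proposition}\label{propU}
Let $w$ be a positive integer and $f\leq w$ be a weight on $R$. Assume that there is $\eta>0$ such that
\begin{equation}\label{eqeta}
\sum_{u<d\leq u'}\frac{\mu_O(d)}{d}\geq\eta\log\frac{u'}{u}-\frac1\eta
\end{equation}
for all colours $O$ and all $1\leq u\leq u'$. If $q$ is large in terms of $|G|$, $|R|$ and $w$, then
\[
S(R,\mm,f)\ll q^M\prod_O\frac{E_O(m_O)}{m_O+1}
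\]
for all $\mm$. The implied constant depends only on $q$, $|G|$, $|R|$, $w$ and $\eta$.
\end{proposition}

\begin{proof}
We use induction on $|G|$. The claim is trivial when $M$ is bounded. The masses are bounded and satisfy \eqref{eqeta}, so
\begin{equation}\label{eqE}
E_O(2m)\ll E_O(m),\qquad\sum_{m'\leq m}\frac{E_O(m')}{m'+1}\ll E_O(m).
\end{equation}

{\it Step 1: we may assume that $f\leq 1$.} Let $R'$ consist of $w$ copies of $R$, with the weight $f/w$. Then $S(R,\mm,f)$ is the sum of $S(R',\mm',f/w)$ over all ways of writing each $m_O$ as $m_{O,1}+\cdots+m_{O,w}$. One of these parts is at least $m_O/w$. By \eqref{eqE} for $f/w$,
\[
\sum_{m_{O,1}+\cdots+m_{O,w}=m_O}\ \prod_{i=1}^w\frac{E_O(m_{O,i})^{1/w}}{m_{O,i}+1}\ll\frac{E_O(m_O)}{m_O+1}.
\]
Hence the claim for $R'$ implies the claim for $R$.

{\it Step 2: we may assume that some active colour has degree at least $M/(8|R|^2)$.} Let $M_0-1$ be the total degree of the active colours. Call a passive colour $O$ {\it big} if $m_O>M_0$. Fix the data $x_0$ of a point apart from its primes of big colours. For a big colour $O$ and a prime $P$ which is not a prime of $x_0$, let $\theta_O(P)$ be the sum of $f$ over the markings $Y_P\to O$. Put $\theta_O(P)=0$ at the primes of $x_0$. Then $\sum_O\theta_O(P)\leq|R|$.

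The curve $Y$ is geometrically connected of genus $O(M_0)$. The Chebotarev density theorem with Weil's error term gives
\[
d\sum_{\deg P=d}\theta_O(P)\leq\mu_O(d)q^d+O(M_0q^{d/2}).
\]
We use this for $d>M_0$ in Lemma \ref{lemsieve} (ii). It follows that the points extending $x_0$ contribute at most the weight of $x_0$ times
\[
O(1)\prod_{O\ {\rm big}}\frac{q^{m_O}E_O(m_O)}{m_OE_O(M_0)}\cdot\prod_{\deg P\leq M_0}\Bigl(1+\sum_{O\ {\rm big}}\frac{\theta_O(P)}{|P|}\Bigr).
\]
The last product is a sum over all ways of adding to $x_0$ marked primes of big colours and of degree at most $M_0$, each prime being weighted by $f/|P|$. With respect to these weights the added degree has mean at most $|R|M_0$. So at least half of the sum comes from added degree at most $2|R|M_0$. Summing over $x_0$, we obtain
\[
S(R,\mm,f)\ll\prod_{O\ {\rm big}}\frac{q^{m_O}E_O(m_O)}{m_OE_O(M_0)}\cdot\sum_{\mm'}q^{-\sum_{O\ {\rm big}}m'_O}\,S(R,\mm',f).
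\]
Here $\mm'$ agrees with $\mm$ outside the big colours and $\sum_{O\ {\rm big}}m'_O\leq 2|R|M_0$. By \eqref{eqE}, the claim for all these $\mm'$ implies the claim for $\mm$. We have $|\mm'|\leq 4|R|M_0$. If $M_0=1$, then $|\mm'|$ is bounded; this settles the case $G=1$. Otherwise some active colour has degree at least $|\mm'|/(8|R|^2)$.

{\it Step 3: the sieve.} Let $N\neq 1$ be generated by the image under $\gamma$ of the active colour in Step 2. For every colour $O$, put $z_O=m_O/(48|R||G|^2)$. We consider the pairs $(O,j)$ such that $I_j(z_O)$ contains an integer. Let $\Lambda_{O,j}(x)$ be the Bonferroni sum of order $2j$ for the numbers $f(x,P)$, where $P$ runs over the primes of $x$ of colour $O$ with degree in $I_j(z_O)$. Define $\bar\Lambda_{O,j}$ on $\cH(R/N,\mm)(\bF_q)$ in the same way from $\bar f$. As $f\leq 1$, we have $\prod_Pf(x,P)\leq\prod_{O,j}\Lambda_{O,j}(x)$.

Let $Z$ be a geometric component defined over $\bF_q$. Expanding the products by \eqref{eqmass} and \eqref{eqmass2}, we get
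\[
\sum_{x\in Z(\bF_q)}\prod_{O,j}\Lambda_{O,j}(x)=\sum_\ttt c_\ttt\,\#Z_\ttt(\bF_q),\qquad
\sum_{x'\in\bar Z(\bF_q)}\prod_{O,j}\bar\Lambda_{O,j}(x')=\sum_\ttt c_\ttt\,\#\bar Z_\ttt(\bF_q),
\]
with the same coefficients $|c_\ttt|\leq 1$. The part of $\ttt$ in the colour $O$ is $(z_O,2)$-sparse, so at least half of the points in each class are free. If this part is not empty, then $z_O\geq 1$ and each class of $O$ has more than $|G|^2$ free points. By Lemma \ref{lembraid} (iii) we can apply \eqref{eqcomp} with $\nu=1$. Hence the two sums differ by $O(q^M2^{-M})$.

For a set $\cJ$ of pairs $(O,j)$, define a weight $f_\cJ$ on $R/N$ as follows. On a triple of colour $O$ and degree $d$, it is $3$ if $d\in I_j(z_O)$ with $(O,j)\in\cJ$, it is $1$ if $d>z_O$, and it is $\bar f$ otherwise. By Lemma \ref{lemsieve} (i) and Lemma \ref{lembraid} (i),
\[
S(R,\mm,f)\ll\sum_\cJ\Bigl(\prod_{(O,j)\in\cJ}4^{-j}\Bigr)S(R/N,\mm,f_\cJ)+q^M2^{-M}.
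\]
We have $\bar f\leq f_\cJ\leq 3$, so the induction hypothesis applies uniformly in $\cJ$. Replacing $f$ by $f_\cJ$ multiplies $\prod_OE_O(m_O)$ by at most $C^{1+|\cJ|}$ for a constant $C$. Since $\prod_{O,j}(1+C4^{-j})=O(1)$, the claim follows.
\end{proof}

{\it Proof of the upper bound in Theorem \ref{thmain2}.}
Take $R=G\setminus\{1\}$, and let $f(d,g,h)$ be $1$ if $\langle g,h\rangle\in\cD$ and $0$ otherwise. Each ramified prime of a $G$-extension has the unique marking $\gamma$. The mass $\mu_O$ has period $\varphi$. Its mean $\delta_O$ is positive because $\cD$ contains the cyclic subgroups. So \eqref{eqeta} holds and $E_O(m)\asymp(m+1)^{\delta_O}$. Summing Proposition \ref{propU} over $\sigma$ and $\mm$, we bound the number of extensions by a constant times
\[
\sum_{\sum\lambda(O)m_O\leq\log_qB}q^{|\mm|}\prod_O(m_O+1)^{\delta_O-1}.
\]
The sum of the $\delta_O$ over the minimal colours is $\beta(\cD)$. Hence the minimal colours with total degree $m$ contribute $O(q^m(m+1)^{\beta(\cD)-1})$. The other colours have $\lambda(O)>a$ and give convergent geometric series. The result is $O(B^{1/a}(\log B)^{\beta(\cD)-1})$.\qed

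%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thmain2}: the lower bound}\label{S6}

In this section $\sigma=1$, $\beta=\beta(\cD)$ and $s=|G|^3\varphi$. For $g\neq 1$, let $o(g)$ be the order of $q$ modulo the order of $g$, and put $\tau_g=\tau(o(g),g,1)$.

A prime $P$ with a marking $Y_P\to\tau_g$ has cyclic decomposition group. Indeed, $o(g)$ divides $\deg P$, so $F^{\deg P}$ acts trivially on $\tau_g$. The marking is bijective on each class, so $F^{\deg P}$ acts trivially on $Y_P$. We use such markings for the largest primes, which the sieve cannot reach. Reciprocity laws may forbid a given choice of decomposition groups at the other primes. The next lemma avoids all such obstructions.

\begin{lemma}\label{lemrat}
Let $q\geq 2|G|$. Consider a Hurwitz scheme whose crossed set is a disjoint union of colours of two sorts:\\
{\rm (a)} $\tau_g$, with degree a positive multiple of $s$;\\
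{\rm (b)} $\tau(d,g,h)$ with $g\neq 1$, with degree $d$.\\
Assume that each value of $(d\bmod s,g,h)$ occurs in {\rm (b)} a multiple of $s$ times, and that the elements $g$ generate $G$. Then the scheme has a geometric component which is defined over $\bF_q$ and whose covers are unramified at infinity.
\end{lemma}

\begin{proof}
Suppose that more than $|G|^2$ classes carry one point each and are identified with each other, compatibly with $G$ and $\gamma$. Geometrically, the Hurwitz scheme is then the cover which orders the points of one class in another Hurwitz scheme. By Lemma \ref{lembraid} (ii), a permutation $\pi$ of these classes fixes every geometric component. Hence replacing $F$ by $\pi F$ does not change the set of components defined over $\bF_q$.

Let $\tau(d_i,g,h)$, $1\leq i\leq l$, be the colours in (b) with a given value of $(d\bmod s,g,h)$, and let $y_i$ be their base points. Apply the above remark to the cyclic permutation $y_i\mapsto y_{i+1}$. This joins the $l$ colours into one colour $\tau(d,g,h^l)=\tau(d,g,1)$, where $d=\sum d_i$ is divisible by $s$. Let $y$ be its base point, and apply the remark to the cyclic permutation $F^{io(g)}y\mapsto F^{(i-1)o(g)}y$. This splits it into $d/o(g)$ copies of $\tau_g$, and $|G|$ divides $d/o(g)$.

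It is now enough to construct a point over the field $\bF_q((\epsilon))$, in which $\bF_q$ is algebraically closed. For each $g$, the cover must have a prescribed multiple of $|G|$ closed branch points with fibre $\tau_g$.

Choose $|G|$ primes of degree $o(g)$, and identify their residue fields with $\bF_{q^{o(g)}}$. On the multiplicative group of each residue field take the same surjective character with values in $\langle g\rangle$. The product of these $|G|$ characters is trivial on $\bF_q^\times$. By class field theory it defines a $\langle g\rangle$-cover of $\bP^1_{\bF_q}$ which is split at infinity, totally ramified at these primes and unramified elsewhere. For a suitable choice of the character, the induced $G$-cover has fibre $\tau_g$ at each of them.

We patch such covers by Harbater's method \cite{Har87}, \cite{Liu95}. Over $\bF_q((\epsilon))$, each of them is trivial outside a disc. Move the discs of the required copies to disjoint discs by affine transformations, and glue the covers on them to the trivial $G$-cover outside. By rigid GAGA we obtain a $G$-cover of $\bP^1$ over $\bF_q((\epsilon))$ which is split at infinity and has the required fibres. It is geometrically connected because the elements $g$ generate $G$.
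\end{proof}

{\it Proof of the lower bound in Theorem \ref{thmain2}.}

{\it Step 1: the family.} Let $R=R_1\sqcup R_2\sqcup R_3$, where
\begin{itemize}
\item $R_1=\tau_{g_1}\sqcup\cdots\sqcup\tau_{g_b}$, for representatives $g_i$ of the $b$ minimal colours of $G\setminus\{1\}$;
\item $R_2$ consists of $s$ copies of $\tau(d,g,h)$ for each tame triple with $g\neq 1$, $d\leq s$ and $\langle g,h\rangle\in\cD$;
\item $R_3\subset G\setminus\{1\}$ is the set of minimal elements.
\end{itemize}
Then $|R|$ is bounded in terms of $|G|$. Let $\kappa$ be a large even integer to be fixed below. Let $m\to\infty$ through the multiples of $s$, and put $z=m/(100b\kappa^2)$.

Consider the lists $\ttt$ of triples $(d_i,r_i,h_i)$ of $R_3$ with $\langle r_i,h_i\rangle\in\cD$ and $s<d_1<d_2<\cdots\leq z$. Give $\ttt$ the mass ${\rm wt}(\ttt)=\prod_i(d_i|G|)^{-1}$. Let $\cT$ be the set of these lists in which at most $\kappa j$ degrees lie in $I_j(z)$ for each $j$, and each value of $(d\bmod s,r,h)$ occurs a multiple of $s$ times. We claim that, for large $\kappa$,
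\begin{equation}\label{eqT}
\sum_{\ttt\in\cT}{\rm wt}(\ttt)\gg z^\beta.
\end{equation}

The mass of all the lists is $\prod_{s<d\leq z}(1+\mu(d)/d)\asymp z^\beta$, where $\mu$ is periodic with mean $\beta$. After normalization we get a probability measure under which the different degrees are independent. Each possible value of $(d\bmod s,r,h)$ occurs at a degree $d$ in its residue class with probability $\asymp 1/d$. So the non-trivial Fourier coefficients of the vector of multiplicities modulo $s$ tend to zero. Thus the probability of the divisibility condition has a positive limit, which does not depend on $\kappa$. If $l_j$ degrees lie in $I_j(z)$, then $2^{l_j}$ has bounded mean. So the probability that $l_j>\kappa j$ for some $j$ is $O(2^{-\kappa})$. This proves \eqref{eqT}.

Fix $\ttt\in\cT$. Choose multiples $m_1,\ldots,m_b\geq m/(4b)$ of $s$ with $\sum m_i+\sum d_i=m$. There are $\gg m^{b-1}$ choices. Let $\mm$ give degree $m_i$ to the colour $\tau_{g_i}$ of $R_1$ and degree $d$ to each colour $\tau(d,g,h)$ of $R_2$. On $R_3$, let it be such that $\ttt$ leaves no free points. Then $M=m+O(1)$. Lemma \ref{lemrat} gives a component of $\cH(R,\mm;\ttt)$ defined over $\bF_q$. Let $Z$ be its image in $\cH(R,\mm)$, so that $Z_\ttt$ has $\nu\geq 1$ geometric components defined over $\bF_q$.

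Call a point {\it rough} if all its primes marked by $R_1$ have degree greater than $z$. We will show that
\begin{equation}\label{eqrough}
\#\{x\in Z_\ttt(\bF_q)\mid x\ {\rm rough}\}\gg q^mm^{-b}.
\end{equation}

{\it Step 2: counting on the quotient.} Let $N$ be generated by the minimal elements. The active colours of $R/N$ all come from $R_2$. Let $W$ be the image of $\bar Z$ in the Hurwitz scheme of these active colours. The map which forgets the passive points is smooth. Its fibres are open subsets of products of symmetric powers of connected curves, so they are geometrically connected. Hence $\bar Z_\ttt$ is the whole inverse image of $W$ and is geometrically connected. The same holds if we append triples of $R_1$ to $\ttt$.

The dimension and the Betti numbers of $W$ are bounded in terms of $|G|$. So $W(\bF_q)\neq\emptyset$ for $q\geq q_0(G)$. The $G/N$-cover $Y'$ attached to a point of $W(\bF_q)$ has bounded genus. Let $\tau$ be a passive crossed set of the form $\tau(d,r,h)/N$. By Weil's bound for the twists of $Y'$ over $\bF_{q^d}$, the number of primes $P$ together with an isomorphism $\tau\simeq Y'_P$ is $q^d+O(q^{d/2})$, with a constant depending only on $|G|$.

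It follows that the passive primes for $R_2$ can be chosen. Since the $d_i$ are distinct, the primes and isomorphisms for $\ttt$ can be chosen in $\asymp q^{\sum d_i}$ ways. For $\tau_{g_i}/N$ we may take a single completely split prime of degree $m_i$, in $\gg q^{m_i}/m$ ways. Therefore
\begin{equation}\label{eqmainterm}
\#\{x'\in\bar Z_\ttt(\bF_q)\mid x'\ {\rm rough}\}\geq c\,q^mm^{-b}.
\end{equation}

Let $\omega_j$ be the number of primes marked by $R_1$ (or $R_1/N$) with degree in $I_j(z)$, where $j$ runs over the indices for which $I_j(z)$ contains an integer. Let $\rho_j$ be the indicator function of $\omega_j=0$. By Lemma \ref{lemsieve} (ii) for each colour of $R_1/N$, we have for every set $\cJ$ of indices
\begin{equation}\label{eqerrterm}
\sum_{x'\in\bar Z_\ttt(\bF_q)}\ \prod_{j\in\cJ}3^{\omega_j}\prod_{j\notin\cJ}\rho_j\leq C^{1+|\cJ|}\kappa^C\,q^mm^{-b}.
\end{equation}
The factor $\kappa^C$ accounts for the primes with degree in $(z,m]$. The constants $c,C>0$ depend only on $G$ and $q$.

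{\it Step 3: the sieve.} We use the Brun--Hooley sieve \cite{FH00}. Put
\[
\Lambda_j=\sum_{i\leq\kappa j}(-1)^i\binom{\omega_j}{i},\qquad
\Lambda^-=\prod_j\Lambda_j-\sum_j\binom{\omega_j}{\kappa j+1}\prod_{i\neq j}\Lambda_i.
\]
By Lemma \ref{lemsieve} (i), we have $0\leq\Lambda_j-\rho_j\leq\binom{\omega_j}{\kappa j+1}\leq 2^{-\kappa j}3^{\omega_j}$. Hence
\[
\prod_j\rho_j\ \geq\ \Lambda^-\ \geq\ \prod_j\rho_j-\sum_{\cJ\neq\emptyset}|\cJ|\prod_{j\in\cJ}2^{-\kappa j}3^{\omega_j}\prod_{j\notin\cJ}\rho_j.
\]
By \eqref{eqmainterm} and \eqref{eqerrterm}, the sum of $\Lambda^-$ over $\bar Z_\ttt(\bF_q)$ is at least $(c-O(\kappa^C2^{-\kappa}))q^mm^{-b}$. We fix $\kappa$ so large that this is at least $\frac c2q^mm^{-b}$ and that \eqref{eqT} holds.

Expand $\Lambda^-$ by \eqref{eqmass} and \eqref{eqmass2} with $f=1$. Its sums over $Z_\ttt(\bF_q)$ and over $\bar Z_\ttt(\bF_q)$ become the same linear combination of the numbers $\#Z_{\ttt'}(\bF_q)$ and $\#\bar Z_{\ttt'}(\bF_q)$ respectively, with coefficients $O(\log m)$. Here $\ttt'$ is a $(z,\kappa)$-sparse list obtained by appending triples of $R_1$ to $\ttt$.

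Every class of $R_1$ keeps at least $m/(8b|G|)$ free points. By Lemma \ref{lembraid} (iii), applied to the crossed set of $\cH(R,\mm;\ttt)$, the scheme $Z_{\ttt'}$ also has exactly $\nu$ components defined over $\bF_q$. So \eqref{eqcomp} gives
\[
\sum_{Z_\ttt(\bF_q)}\Lambda^-=\nu\Bigl(\sum_{\bar Z_\ttt(\bF_q)}\Lambda^-+O(q^m2^{-m})\Bigr).
\]
This proves \eqref{eqrough}. Note that the lower bound on $q$ in \eqref{eqcomp} does not depend on $\kappa$.

{\it Step 4: from points to extensions.} Sum \eqref{eqrough} over the $m_i$ and over $\ttt\in\cT$, with the masses ${\rm wt}(\ttt)$. By \eqref{eqT}, the rough points have total mass
\[
\gg m^\beta\cdot m^{b-1}\cdot q^mm^{-b}=q^mm^{\beta-1}.
\]
Each of them gives a $G$-extension $L$ which is unramified at infinity and has height $q^{am+O(1)}$. All its decomposition groups lie in $\cD$. Every tame subgroup in $\cD$ occurs, by the choice of $R_2$ and by the Chebotarev density theorem.

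Each $L$ arises with bounded total mass. Indeed, the primes of the point are the ramified primes of $L$. Those of degree at most $s$ belong to $R_2$ and can be marked in $O(1)$ ways. Those with degree in $(s,z]$ belong to $\ttt$, and by \eqref{eqmass} the choices of $\ttt$ and of the isomorphisms have total mass at most $1$. There are at most $m/z=O(1)$ other primes, and each has at most $|R_1|$ markings.

Hence there are $\gg q^mm^{\beta-1}$ such extensions. Taking $m=a^{-1}\log_qB-O(1)$ completes the proof.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thmain1} and the corollaries}\label{S7}

{\it Proof of Theorem \ref{thmain1}.}
We have $A\leq\Sha_L$ if and only if all $G_v$ lie in $\cD_A$. The set $\cD_A$ is stable under conjugation and contains the cyclic subgroups, so Theorem \ref{thmain2} applies to it.

(i) The group $\Sha_L$ is closed because every $G_v$ is tame. The upper bound follows from Theorem \ref{thmain2}. If $A$ is closed and the decomposition groups of $L$ are exactly the tame subgroups in $\cD_A$, then $\Sha_L=A$. So the last assertion of Theorem \ref{thmain2} gives the lower bound.

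(ii) By Theorem \ref{thOT}, the set of failures is the union of the finitely many sets $\{L\mid\alpha\in\Sha_L\}$ with $\alpha\neq 0$. Theorem \ref{thmain2} counts each of them.\qed\\

{\it Proof of Corollary \ref{cor1}.}
(i) The number of all $G$-extensions of height at most $B$ is $\asymp B^{1/a}(\log B)^{b-1}$. We have $\beta(\cD_{\langle\alpha\rangle})\leq b$, with equality exactly when $\alpha$ vanishes on all the subgroups in the statement.

(ii) Every $g\neq 1$ is minimal, and $(\varphi,g,h)$ is a tame triple whenever $g$ and $h$ commute. So if $B_0(G)=0$, there is no $\alpha$ as in (i). On the other hand, $B_0(G)$ restricts to zero on every tame subgroup by Theorem \ref{thBog}. Hence $B_0(G)\leq\Sha_L$ for all $L$.\qed

\begin{lemma}\label{lemwreath}
Let $G_0$ be transitive of degree $d$, and let $G=S_l\wr G_0$ act on $ld$ letters, where $l\geq 2$. Let $J'$ and $J$ be the character modules of the norm one tori for $G_0$ and $G$. Then inflation and the natural map $J'\to J$ induce an isomorphism $\Sha^2_\omega(G_0,J')\simeq\Sha^2_\omega(G,J)$.
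\end{lemma}

\begin{proof}
By Theorem \ref{thVK} we may assume that $d\geq 2$. Put $\Sigma=(S_l)^d\lhd G$. There is an exact sequence of $\Sigma$-lattices
\[
0\to J'\to J\to{\textstyle\bigoplus_{i=1}^d}J_i\to 0,
\]
where $J_i=\bZ^l/\bZ$ with the action of the $i$-th factor.

We first show that $\Sha^2_\omega(\Sigma,J)=0$. By Theorem \ref{thVK}, a class $\alpha$ in this group comes from some $\alpha'\in H^2(\Sigma,J')={\rm Hom}(\Sigma,J'\otimes\bQ/\bZ)$. For a transposition $g\in\Sigma$, the class $\alpha'|_{\langle g\rangle}$ is the boundary of a class in $H^1(\langle g\rangle,\bigoplus J_i)$. If $l\geq 3$, this group vanishes, and so $\alpha'=0$. If $l=2$ and $g$ generates the $i$-th factor, it equals $H^1(\langle g\rangle,J_i)$. Inflating these $d$ classes to $\Sigma$ and adding them, we see that $\alpha'$ is a boundary. In both cases $\alpha=0$.

The point stabilizers of $\Sigma$ generate $\Sigma$, so $H^1(\Sigma,J)=0$. Also $J^\Sigma=J'$. By the inflation-restriction sequence, every class in $\Sha^2_\omega(G,J)$ comes from a unique $\alpha_0\in H^2(G_0,J')$. Over the complement $G_0\leq G$ the map $J'\to J$ is split injective, so $\alpha_0$ vanishes on all cyclic subgroups. Conversely, the image of a class in $\Sha^2_\omega(G_0,J')$ vanishes on every subgroup of $G$ with cyclic image in $G_0$.
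\end{proof}

{\it Proof of Corollary \ref{cor2}.}
There are finitely many transitive groups $G$ of degree $n$, and each field $K$ arises from a bounded number of $G$-extensions. We have $a=1$ if and only if $G$ contains a transposition. In that case $G=S_l\wr G_0$ with $l\geq 2$ and $G_0$ transitive of degree $d=n/l$. All transpositions of $G$ are conjugate, so $b=1$. By Theorem \ref{thmain2}, each such group contributes $\asymp B$ fields, and the other groups contribute $o(B)$.

If $(d',g,h)$ is a tame triple and $g$ is a transposition, then $\langle g,h\rangle$ has cyclic image in $G_0$. By Lemma \ref{lemwreath}, all of $\Sha_\omega$ vanishes on it. By Corollary \ref{cor1} (i), the group $G$ gives $\asymp B$ failures if $\Sha^2_\omega(G_0,J')\neq 0$. Otherwise it gives none.\qed\\

For $n=12$, the groups $G_0$ with $\Sha^2_\omega(G_0,J')\neq 0$ are $V_4$ and $A_4$ in degree $4$ \cite{Kun84}, and $A_4$ and $A_5$ in degree $6$ \cite{DP87}. Their wreath products are $12T261$, $12T280$, $12T188$ and $12T255$ in \cite[Table 1]{HKY23}.

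\begin{example}[{Computation of Table $1$}]\label{extable}
For each group in Table $1$, we have $\Sha_L=0$ if and only if some $G_v$ contains a copy of a certain group $G_1$. Here $G_1=V_4$ for $4T2$, $4T4$ and $12T4$ (\cite{Tat67}, \cite{Kun84}), $G_1=(C_4)^2$ for $12T31$, and $G_1=Q_8$ for $12T47$ (\cite[Theorem 1.3]{HKY23}). These criteria rest on computations with the subgroups of $G$ and apply equally over $k$. In each case a tame subgroup containing $G_1$ is equal to it. Hence
\[
\Delta=\frac{1}{\varphi|G|}\,\#\{{\rm tame\ triples}\ (d,g,h)\mid d\leq\varphi,\ g\ {\rm minimal},\ \langle g,h\rangle\simeq G_1\}.
\]

(1) $V_4$ has $6$ generating pairs, and the involutions are minimal for both heights. So $\Delta=6/4$ for $V_4$ and $\Delta=6/12$ for $A_4$.

(2) The group $12T31$ has order $48$. Its subgroup $(C_4)^2$ has $96$ generating pairs, and they give tame triples when $q^d\equiv 1\pmod 4$. For $\lambda=1$, this gives $\Delta=2$ if $q\equiv 1\pmod 4$ and $\Delta=1$ otherwise.

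(3) The group $12T47$ has order $72$ and contains $9$ copies of $Q_8$. Each has $24$ generating pairs, and they give tame triples when $q^d\equiv 3\pmod 4$. If $q\equiv 1\pmod 4$, the Hasse norm principle therefore always fails. Otherwise $\Delta=3/2$ for $\lambda=1$.

In (2) and (3) the element $g$ has order $4$, so it is not minimal for the discriminant. Hence $\Delta=0$ for that height.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
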